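\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\Large\bf The isotropy constant and points of positive curvature:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Meyer and Reisner: a single boundary point of positive generalized Gauss curvature prevents a convex body from being a local maximizer of the isotropy constant, both among all convex bodies and among centrally symmetric ones.
\end{abstract}

\section{Introduction and statement of the theorem.}

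Fix $n\ge 2$, and write $|\cdot|$ both for the Euclidean norm and for the volume in $\R^n$. For a convex body $K\subset\R^n$, let $\Cov(K)$ be the covariance matrix of the uniform probability measure on $K$. The {\em isotropy constant\/} of $K$ is the affine invariant $L_K>0$ given by
$$L_K^{2n}=\frac{\det \Cov(K)}{|K|^2}\,.$$
We call $K$ {\em isotropic\/} if its centroid is $0$ and $\Cov(K)$ is the identity matrix; the volume is not normalized. Every convex body has an isotropic affine image. For background, see \cite{BGVV}.

Bourgain's {\em slicing problem\/} asked whether $L_K$ is bounded independently of the dimension. Klartag and Lehec \cite{KL} proved that it is, using an estimate of Guan \cite{G}. A recent preprint \cite{O} announces that simplices are the only global maximizers of $L_K$ among all convex bodies. That statement does not cover local maximizers or the centrally symmetric class, and we make no use of it.

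A body $K$ is a {\em local maximizer\/} if $L_{K'}\le L_K$ for all convex bodies $K'$ close enough to $K$ in the Hausdorff distance. This includes the local maximizers for the Banach--Mazur distance. Campi, Colesanti and Gronchi \cite{CCG} showed that no open part of the boundary of such a body is $C^2$ with positive curvature. Rademacher \cite{R} ruled out simplicial polytopes other than simplices as maximizers, and Kipp \cite{Ki} showed that the polar body of a local maximizer has few Minkowski summands. Our subject is the following theorem of Meyer and Reisner \cite{MR}, whose hypothesis concerns one point only (see Definition~\ref{def}).

\begin{theorem}\label{th}
Let $K\subset \R^n$ be a convex body with positive generalized Gauss curvature at some point $x_0\in\partial K$. Then $K$ is not a local maximizer of the isotropy constant. If $K$ is centrally symmetric, then it is not a local maximizer among centrally symmetric convex bodies either.
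\end{theorem}

To first order, the isotropy constant of an isotropic body increases when mass is removed inside the ball $\{|x|^2\le n+2\}$, or added outside it. The proof in \cite{MR} starts from this fact. It shows that, for a local maximizer, $x_0$ lies on the boundary of this ball and the normal at $x_0$ is radial. It then computes, on the osculating paraboloid, the exact leading terms produced by cutting off a cap and by attaching a cone. The contradiction comes from comparing the resulting constants.

We start from the same fact and use the same two perturbations, but we need neither the position of $x_0$, nor the direction of its normal, nor the value of any integral. Caps serve only to show that all extreme points satisfy $|x|^2\ge n+2$. The new observation is that this inequality extends to every face, up to the {\em square\/} of its diameter. The faces covered by a cone of height $a$ over $x_0$ have diameter $o(\sqrt a)$. So the cone enters the ball by at most $o(a)$, while a fixed proportion of it lies outside the ball by at least a constant times $a$. Attaching it therefore increases the isotropy constant. Section~2 contains the lemmas on extreme points and faces, and Section~3 the estimate for the cone.

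The corresponding theorem for minimizers of the volume product was proved earlier by Reisner, Sch\"utt and Werner \cite{RSW}, also by local modifications of the body.

\section{Notation and preliminary lemmas.}

Throughout, $B(x,t)$ is the closed ball with center $x$ and radius $t$, and
$$f(x)=|x|^2-(n+2).$$
By a {\em face\/} of $K$ we mean a set $K\cap H$, where $H$ is a supporting hyperplane. A point $z$ is {\em exposed\/} if $\{z\}$ is a face. We shall use Straszewicz's theorem \cite[Section 1.4]{S}: every extreme point of a convex body is a limit of exposed points. The bounds written $O(\cdot)$ and $o(\cdot)$ may depend on $K$ and $x_0$, but are uniform in all other points, faces and bodies involved.

\begin{definition}\label{def}
The body $K$ has positive generalized Gauss curvature at $x_0\in\partial K$ if there are an inner unit normal $N$ at $x_0$ and a positive definite quadratic form $q$ on $N^\perp$ with the following property. For each $\eps>0$, all boundary points $x_0+Y+hN$ {\rm(}$Y\in N^\perp$, $h\in\R${\rm)} close enough to $x_0$ satisfy
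$$|h-q(Y)|\le \eps\, q(Y).$$
\end{definition}

The first lemma is the known first variation formula. The linear term appears in \cite[Lemma 5]{R}, and the quadratic remainder in \cite[Proposition 4]{MR}. We prove it with the classical moment matrix of order $n+1$, which takes care of the motion of the centroid.

\begin{lemma}\label{variation}
Let $K$ be isotropic. As the convex body $K'$ tends to $K$,
$$\frac{L_{K'}^{2n}}{L_K^{2n}}=1+\frac1{|K|}\left(\int_{K'\setminus K}f-\int_{K\setminus K'}f\right)+O\big(|K\triangle K'|^2\big).$$
\end{lemma}

\begin{proof}
Let $\hat x$ be the column vector $(1,x)\in\R^{n+1}$, with coordinates indexed by $0,\dots,n$. Since $K$ is isotropic,
$$\frac1{|K|}\int_{K'}\hat x\hat x^{T}dx=I+E,\qquad\text{where}\quad E=\frac1{|K|}\int({\bf 1}_{K'}-{\bf 1}_K)\,\hat x\hat x^{T}dx=O\big(|K\triangle K'|\big).$$
We have $1+E_{00}=|K'|/|K|$. Taking the Schur complement of this entry gives $\det(I+E)=(1+E_{00})^{n+1}\det\Cov(K')$. Hence
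$$\frac{L_{K'}^{2n}}{L_K^{2n}}=\frac{\det(I+E)}{(1+E_{00})^{n+3}}=1+\tr E-(n+3)E_{00}+O\big(|K\triangle K'|^2\big).$$
It remains to note that $|\hat x|^2-(n+3)=f(x)$.
\end{proof}

The next lemma involves no curvature. The cap argument in the first half of its proof is the one used in \cite[Lemmas 5 and 8]{MR}.

\begin{lemma}\label{faces}
Let $K$ be an isotropic local maximizer, among all convex bodies or among centrally symmetric ones. Then
$$f\ge-(\diam F)^2\quad\text{on every face $F$ of $K$.}$$
\end{lemma}

\begin{proof}
Suppose that $f(z)<0$ at an exposed point $z$. Moving a hyperplane that exposes $z$ slightly into $K$ cuts off a cap $D$, and these caps shrink to $z$. For small caps we thus have $-\int_Df\ge \frac12|f(z)|\,|D|$, which dominates $|D|^2$. By Lemma~\ref{variation}, removing $D$ (or $D\cup(-D)$, in the symmetric case) increases the isotropy constant, a contradiction. So $f\ge0$ at all exposed points, and by Straszewicz's theorem at all extreme points.

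Now let $w\in F$. The linear form $\langle\cdot,w\rangle$ attains its minimum over $F$ at an extreme point $z$ of $F$, which is also an extreme point of $K$. Since $\langle z-w,w\rangle\le0$,
\[0\le f(z)=f(w)+2\langle z-w,w\rangle+|z-w|^2\le f(w)+(\diam F)^2.\qedhere\]
\end{proof}

In the remaining two lemmas, $K$ is any convex body with positive generalized Gauss curvature at $x_0$. The first says that a chord near $x_0$ is short if its midpoint is close to the boundary.

\begin{lemma}\label{chords}
There is a constant $A$ such that, as $t\to0$, all $x,y\in\partial K\cap B(x_0,t)$ satisfy
$$|x-y|^2\le A\,\dist\Big(\frac{x+y}2,\partial K\Big)+o(t^2).$$
\end{lemma}

\begin{proof}
Translate so that $x_0=0$. Extend $q$ to the positive definite form $Q(Y+hN)=q(Y)+h^2$ on $\R^n$, and put $P=\langle \cdot,N\rangle-Q$. On $\partial K\cap B(0,2t)$, Definition~\ref{def} gives $h-q(Y)=o(t^2)$ and $h^2=O(t^4)$, so $P=o(t^2)$ there.

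Let $m=(x+y)/2$, and let $m'$ be a point of $\partial K$ nearest to $m$. Then $|m-m'|\le|m|\le t$, so $m'\in B(0,2t)$. By the parallelogram identity,
$$\frac14\,Q(x-y)=P(m)-\frac{P(x)+P(y)}2=P(m)-P(m')+o(t^2).$$
The lemma follows, because $Q$ is positive definite and $P$ is Lipschitz on $K$.
\end{proof}

\begin{lemma}\label{small}
Let $H$ be a supporting hyperplane of $K$ with $\dist(x_0,H)\le\delta$, and let $F=K\cap H$. Then, as $\delta\to0$, uniformly in $H$,
$$\max_{w\in F}|w-x_0|=O(\sqrt\delta)\qquad\text{and}\qquad\diam F=o(\sqrt\delta).$$
\end{lemma}

\begin{proof}
Lemma~\ref{chords}, applied to $w$ and $x_0$ with $t=|w-x_0|$, gives
\begin{equation}\label{mid}
|w-x_0|^2\le A'\dist\Big(\frac{w+x_0}2,\partial K\Big)
\end{equation}
for all $w\in\partial K$ near $x_0$, with $A'=2A$. In particular, no nondegenerate segment in $\partial K$ starts at $x_0$. The distance in (\ref{mid}) is therefore positive for every $w\in\partial K\setminus\{x_0\}$. By compactness, (\ref{mid}) holds on all of $\partial K$ once $A'$ is enlarged.

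If $w\in F$, the point $(w+x_0)/2$ of $K$ is within $\delta$ of $H$, and hence of $\partial K$. So $F\subset B(x_0,t)$ with $t=\sqrt{A'\delta}$. The midpoint of any two points of $F$ lies on $\partial K$, so Lemma~\ref{chords} gives $(\diam F)^2=o(t^2)=o(\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{th}.}

Suppose that $K$ is a local maximizer in one of the two classes. By affine invariance, we may take $K$ isotropic. Let $\ell=\langle\cdot,N\rangle/\langle x_0,N\rangle$, so that $\ell\le1$ on $K$ and $\ell(x_0)=1$. For small $a>0$, put
$$p=(1+a)x_0,\qquad K_a=\conv(K\cup\{p\}),\qquad C_a=K_a\setminus K.$$
Then $K\subset K_a\subset(1+a)K$ and $|C_a|>0$.

\medskip\noindent
{\bf 1)} {\em Pointwise estimates.} Write a point $x\in C_a$ as $x=sw$, with $w\in\partial K$ and $1<s\le1+a$. Let $H=\{\varphi=1\}$ be a supporting hyperplane at $w$, where $\varphi$ is linear and $\varphi\le1$ on $K$. Since $\varphi(x)=s>1$ and $x\in K_a$, we have $\varphi(p)>1$. Thus $H$ meets the segment $[x_0,p]$, and $\dist(x_0,H)\le a|x_0|$. Lemmas~\ref{small} and~\ref{faces} now give
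$$|w-x_0|=O(\sqrt a)\qquad\text{and}\qquad f(w)\ge-o(a).$$
By the first estimate and Definition~\ref{def}, $\ell(w)\ge1-ba>0$ for a constant $b>0$ and all small $a$. Consequently
\begin{equation}\label{box}
|x-x_0|=O(\sqrt a)\qquad\text{and}\qquad 1-ba\le\ell(x)\le s\le1+a.
\end{equation}
By the second estimate,
\begin{equation}\label{gain}
f(x)=(n+2)(s^2-1)+s^2f(w)\ge (s-1)-o(a).
\end{equation}

\medskip\noindent
{\bf 2)} {\em Integration.} By (\ref{box}), the set $C_a$ lies in a ball of radius $O(\sqrt a)$ and in a slab of width $O(a)$. As $n\ge2$,
\begin{equation}\label{vol}
|C_a|=O\big(a^{\frac{n+1}2}\big)=o(a).
\end{equation}
Let $\kappa=1/(2b+2)$, and shrink $C_a$ towards $p$ to obtain $C_a'=(1-\kappa)p+\kappa C_a\subset K_a$. On this set, again by (\ref{box}),
$$\ell\ge(1-\kappa)(1+a)+\kappa(1-ba)=1+\frac a2\,.$$
Hence $C_a'\subset C_a$, and $s-1\ge a/2$ on $C_a'$. Since $|C_a'|=\kappa^n|C_a|$, and $s>1$ on the rest of $C_a$, integrating (\ref{gain}) yields
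$$\int_{C_a}f\ge\Big(\frac{\kappa^n}2\,a-o(a)\Big)|C_a|.$$
By (\ref{vol}), the remainder $O(|C_a|^2)$ in Lemma~\ref{variation} is $o(a)|C_a|$. So, for all small $a$,
$$\frac{L_{K_a}^{2n}}{L_K^{2n}}\ge1+\frac{|C_a|}{|K|}\Big(\frac{\kappa^n}2\,a-o(a)\Big)>1.$$
This contradicts local maximality among all convex bodies.

\medskip\noindent
{\bf 3)} {\em The symmetric case.} Here $K=-K$, and we replace $K_a$ by the symmetric body $\conv(K\cup[-p,p])$. It equals $K_a\cup(-K_a)$, because each of its points is a convex combination of a point of $K$ and a point of $[0,p]$ or of $[-p,0]$. The added sets $C_a$ and $-C_a$ are disjoint, since $\ell>0$ on $C_a$. As $f$ is even, both the integral and the volume in Lemma~\ref{variation} are doubled, and the estimates above give the same contradiction.\hfill$\square$

\end{document}
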